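\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\CPO}{\mathbf{CPO}}
\newcommand{\qCPO}{\mathbf{qCPO}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\below}{\sqsubseteq}
\newcommand{\q}{\text{\textquoteleft}}

\begin{document}

\title{Quantum cpos through their points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum cpos are noncommutative domains, introduced by Kornell, Lindenhovius and Mislove for the semantics of quantum programming languages. These authors proved that quantum cpos form a complete, cocomplete, symmetric monoidal closed category that contains the ordinary cpos, and that its lift monad yields an algebraically compact, computationally adequate model of linear recursive types. We give a short proof of this theorem in full. We treat finite-dimensional representations as the points of a quantum poset, so that most of the classical arguments apply as they stand. The remaining difficulties are resolved by two facts: the intertwiners between two chains eventually intertwine their limits, and the orthonormal bases of a finite-dimensional Hilbert space form a compact set.
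\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A denotational model of a language with recursion has to provide fixpoints of terms and solutions of recursive type equations. For ordinary languages, both come from the category $\CPO$ of $\omega$-complete partial orders (cpos). A model of a quantum language must also contain quantum circuits, and it must not allow quantum data to be copied. Kornell, Lindenhovius and Mislove meet these requirements with the category $\qCPO$ of \emph{quantum cpos} \cite{KLM21,KLM24}.

The basic properties of $\CPO$ are easy to prove, because one can argue with elements. A quantum cpo may have no elements at all. Accordingly, the proofs in \cite{KLM24} are carried out in a calculus of relations, and they are long. The purpose of this article is to recover the elementwise arguments.

\subsection{Contributions, methodology, and outline}
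The following statement collects the principal results of \cite{KLM24}. Part (4) is the theorem with which that article concludes. The terms are defined in the sections where they are used.

\begin{main}[Kornell, Lindenhovius and Mislove]\leavevmode
\begin{enumerate}
\item $\qCPO$ is $\CPO$-enriched, complete, cocomplete and symmetric monoidal closed. It is reflective in the category of quantum posets and Scott continuous functions.
\item Ordinary cpos are quantum cpos. The functor $\q(-)\colon\CPO\to\qCPO$ is fully faithful, strong monoidal and left adjoint to $\qCPO(\mathbf 1,-)$.
\item Lifting is a symmetric monoidal monad on $\qCPO$. Its Kleisli category $\Kl$ is equivalent to its Eilenberg--Moore category and to the category $\qCPO_{\perp!}$ of pointed quantum cpos and strict maps. Moreover, $\Kl$ is complete, cocomplete, symmetric monoidal closed and $\CPO$-algebraically compact.
\item The resulting adjunction between $\CPO$ and $\Kl$ is a linear/nonlinear model that is sound for ECLNL with recursion, and sound and computationally adequate for LNL-FPC.
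\end{enumerate}
\end{main}

Our contribution is a simpler proof. In Section \ref{sec:prelim}, we describe a quantum poset by its \emph{points}, which are finite-dimensional representations, together with a space $R(x,y)$ of operators for each pair of points. In Section \ref{sec:qcpo}, the limit of a chain becomes the point $x$ with $R(x,-)=\bigcap_nR(x_n,-)$. Enrichment and completeness then follow as they do for ordinary cpos.

Section \ref{sec:colim} treats colimits. One counting argument, Lemma \ref{lem:small}, takes the place of the factorizations, wellpoweredness results and transfinite inductions of \cite{KLM24}. Section \ref{sec:monoidal} treats the monoidal closed structure. Its two hard steps are that limits of commuting points commute, and that separate continuity implies joint continuity. Each follows in a few lines from Lemma \ref{lem:stable}. In Section \ref{sec:classical}, one compactness argument, Lemma \ref{lem:frame}, gives both the embedding of $\CPO$ and its right adjoint. It replaces the analysis of sequences of partitions in \cite{KLM24}. In Section \ref{sec:lift}, we derive parts (3) and (4) from the universal property of lifting.

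We use no result of \cite{KLM24}, and we do not assume that quantum sets or quantum posets form a complete or closed category. We do use the duality between quantum sets and von Neumann algebras, the monoidal product of quantum posets, standard category theory, and the abstract criteria for algebraic compactness, soundness and adequacy stated in Section \ref{sec:lift}. The original proof relies on these too, and none of them concerns quantum cpos.

\subsection{Related work}
Quantum relations and quantum orders are due to Weaver \cite{Weaver}, and quantum sets to Kornell \cite{Kornell}. The category of quantum posets is studied in \cite{KLM22}. Much of the Main Theorem was announced in \cite{KLM21}; to our knowledge, \cite{KLM24} contains the only earlier proof.

The use of representations as generalized elements is not new. Musto, Reutter and Verdon \cite{MRV} study quantum elements of finite quantum sets, observe that quantum functions act on them as functors, and prove that categories of quantum functions are semisimple. Our Proposition \ref{prop:systems} is an ordered version of the standard Tannakian reconstruction that they invoke. Our $H$-families are ordered versions of their quantum functions, and of the families from which Kornell builds function sets \cite{Kornell}. The extension of a relation from atoms to all points reflects Weaver's result that quantum relations do not depend on a choice of representation \cite{Weaver}.

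Several ideas come from \cite{KLM24} itself: the stabilization of decreasing sequences of subspaces, the splitting of chains in coproducts and lifts, the appeal to an adjoint functor theorem, and the comparison of a compatible pair of functions with their monoidal product. Lemma \ref{lem:stable}(b) is closely related to the fact, proved there, that the limit of a chain factors through the ranges of its late terms. Lemma \ref{lem:small} adapts the classical observation that every element of the sub-cpo generated by a set is a supremum of elements of that set; compare \cite[Section 6.1]{AJ}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum sets and quantum posets}
The letters $H$ and $K$ denote finite-dimensional Hilbert spaces, possibly zero. We write $L(H,K)$ for the space of operators $H\to K$, and $L(H)=L(H,H)$. Products and sums of operator subspaces are understood as linear spans.

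A \emph{quantum set} $\X$ is given by a set of nonzero finite-dimensional Hilbert spaces, its \emph{atoms}. A \emph{subset} of $\X$ is given by some of these atoms. A \emph{relation} $R\colon\X\to\Y$ is a choice of subspaces $R(X,Y)\subseteq L(X,Y)$, one for each pair of atoms. Relations are ordered and intersected entrywise, and
\[(S\circ R)(X,Z)=\sum_YS(Y,Z)R(X,Y),\qquad R^\dag(Y,X)=R(X,Y)^\dag.\]
The identity $I_\X$ has entries $\CC1_X$ on the diagonal and $0$ elsewhere. A \emph{function} is a relation $F\colon\X\to\Y$ with $F^\dag\circ F\geq I_\X$ and $F\circ F^\dag\leq I_\Y$.

A \emph{quantum poset} is a quantum set $\X$ with an \emph{order} $R$, that is, a relation satisfying $R\circ R\leq R$ and $R\wedge R^\dag=I_\X$. The orders on $\X$, $\Y$ and $\Z$ are always called $R$, $S$ and $T$. A function $F\colon\X\to\Y$ is \emph{monotone} if $F\circ R\leq S\circ F$. For parallel functions, $F\below G$ means $G\leq S\circ F$. Quantum posets and monotone functions form a symmetric monoidal category \cite[Theorem 7.5]{KLM22}. Its unit $\mathbf 1$ has the single atom $\CC$, and $\X\times\Y$ has the atoms $X\otimes Y$ and the order
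\[(R\times S)(X\otimes Y,X'\otimes Y')=R(X,X')\otimes S(Y,Y').\]

Let $\ell^\infty(\X)$ be the von Neumann algebra $\bigoplus_XL(X)$. Kornell's duality \cite[Theorem 7.4]{Kornell} identifies functions $F\colon\X\to\Y$ with unital normal $*$-homomorphisms $F^\star\colon\ell^\infty(\Y)\to\ell^\infty(\X)$ by
\[F(X,Y)=\{v\in L(X,Y): vF^\star(b)_X=b_Yv\text{ for all }b\in\ell^\infty(\Y)\}.\]
It reverses composition and turns $\times$ into the spatial tensor product.

\subsection{Points}
A \emph{point} of $\X$ on $H$ is a unital normal $*$-homomorphism $x\colon\ell^\infty(\X)\to L(H)$. We write $\X(H)$ for the set of these, and $I(x,y)$ for the space of intertwiners from $x$ to $y$. We regard each atom $X$ as the point $b\mapsto b_X$. By Schur's lemma, $I(X,Y)=I_\X(X,Y)$.

A \emph{cover} of $x$ by points $x_i$ is a finite family $u_i\in I(x_i,x)$ with $\sum_iu_iu_i^\dag=1$. By normality, every point factors through a finite sum of matrix algebras, so it has a cover by atoms in which the $u_i$ are isometries. A point is determined by any of its covers, since
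\begin{equation}\label{eq:glue}
x(b)=\sum_iu_ix_i(b)u_i^\dag.
\end{equation}
Conversely, let points $x_i$ and operators $u_i$ satisfy $\sum_iu_iu_i^\dag=1$ and $u_j^\dag u_i\in I(x_i,x_j)$. Then the map $x$ defined by \eqref{eq:glue} satisfies $x(b)u_j=u_jx_j(b)$. It is therefore multiplicative, and it is a point covered by the $x_i$. We say that $x$ is \emph{glued} from the $x_i$ along the $u_i$.

A function $F\colon\X\to\Y$ acts on points by $Fx=x\circ F^\star$, and this action preserves intertwiners and covers. The duality says that a function amounts to an arbitrary choice of a point $FX\in\Y(X)$ for each atom $X$, and that $F(X,Y)=I(FX,Y)$. In particular, for $H\neq0$, the points on $H$ are the functions from the quantum set with the single atom $H$.

\subsection{Quantum posets as systems of points}

\begin{definition}[Point system]
Suppose that we are given a set $P(H)$ for each $H$, and a subspace $P(p,q)\subseteq L(H,K)$ for all $p\in P(H)$ and $q\in P(K)$. Put $P^\circ(p,q)=P(p,q)\cap P(q,p)^\dag$. A \emph{cover} of $p$ is a finite family $u_i\in P^\circ(p_i,p)$ with $\sum_iu_iu_i^\dag=1$. We call $P$ a \emph{point system} if:
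\begin{itemize}
\item[(P1)] $1\in P(p,p)$ and $P(q,r)P(p,q)\subseteq P(p,r)$;
\item[(P2)] if $p,q\in P(H)$ and $1\in P^\circ(p,q)$, then $p=q$;
\item[(P3)] if finitely many $p_i\in P(H_i)$ and $u_i\in L(H_i,H)$ satisfy $\sum_iu_iu_i^\dag=1$ and $u_j^\dag u_i\in P(p_i,p_j)$ for all $i,j$, then they form a cover of some $p\in P(H)$.
\end{itemize}
\end{definition}

Let $(u_i)$ be a cover of $p$ by the $p_i$, and let $(w_j)$ be a cover of $q$ by the $q_j$. Since $a=\sum_{i,j}w_j(w_j^\dag au_i)u_i^\dag$, axiom (P1) alone yields the \emph{matrix rule}
\begin{equation}\label{eq:M}\tag{M}
a\in P(p,q)\iff w_j^\dag au_i\in P(p_i,q_j)\text{ for all }i,j.
\end{equation}
We often apply it with one of the two covers consisting of the identity operator.

For points $x$ and $y$ of a quantum poset $\X$, we define
\begin{equation}\label{eq:R}
R(x,y)=\sum_{X,Y}I(Y,y)\,R(X,Y)\,I(x,X).
\end{equation}
On atoms this agrees with the given order, by Schur's lemma.

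\begin{proposition}\label{prop:systems}
The sets $\X(H)$ and the spaces $R(x,y)$ form a point system with $R^\circ=I$. Every point system is isomorphic to one of this form.
\end{proposition}

\begin{proof}
The spaces \eqref{eq:R} are closed under composition, because $I(y,Y')I(Y,y)\subseteq I_\X(Y,Y')$ and $R\circ R\leq R$. Let $(u_i)$ and $(w_j)$ be covers of $x$ and $y$ by atoms. If $a\in I(x,y)$, then $a=\sum_i(au_i)\,1\,u_i^\dag\in R(x,y)$. This gives (P1) and $I\subseteq R^\circ$. If $a\in R^\circ(x,y)$, then each $w_j^\dag au_i$ lies in an entry of $R\wedge R^\dag=I_\X$, so $a\in I(x,y)$. Thus $R^\circ=I$. Now (P2) is clear, and (P3) is gluing.

Conversely, let $P$ be a point system. Call $p\in P(H)$ \emph{simple} if $H\neq0$ and $P^\circ(p,p)=\CC1$. Call $p$ and $q$ \emph{equivalent} if $P^\circ(p,q)$ contains a unitary. If $p$ and $q$ are simple and $0\neq a\in P^\circ(p,q)$, then $a^\dag a$ and $aa^\dag$ are nonzero scalars, so $p$ and $q$ are equivalent. By (P3), an element can be transported along any unitary. Hence we can choose a set of representatives of the simple elements, on pairwise distinct Hilbert spaces. Let these spaces be the atoms of $\X$, and identify each with its representative. Then $R(X,Y)=P(X,Y)$ is an order.

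Let $p\in P(H)$. In the $*$-algebra $P^\circ(p,p)$, write $1$ as a sum of minimal projections $u_iu_i^\dag$, where the $u_i$ are isometries. Applying (P3) to the single operator $u_i^\dag$ gives an element $p_i$ with $u_i\in P^\circ(p_i,p)$. It is simple by minimality, so we may take it to be an atom $X_i$. The $u_i$ have orthogonal ranges, so we can glue the $X_i$ along them to a point $\hat p\in\X(H)$. The matrix rule, applied in both systems, gives $P(p,q)=R(\hat p,\hat q)$. By (P2) in both systems, $\hat p$ does not depend on the choices, and $p\mapsto\hat p$ is injective. It is surjective by (P3), applied to a cover of a given point by isometries from atoms.
\end{proof}

For $x,y\in\X(H)$, we write $x\below y$ if $1\in R(x,y)$. This is a partial order by (P1) and (P2). It implies that $R(y,z)\subseteq R(x,z)$ and $R(z,x)\subseteq R(z,y)$ for every point $z$.

\begin{lemma}\label{lem:monotone}
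Let $F,G\colon\X\to\Y$ be functions between quantum posets.
\begin{itemize}
\item[(a)] $F$ is monotone if and only if $R(x,x')\subseteq S(Fx,Fx')$ for all atoms $x,x'$, or equivalently, for all points.
\item[(b)] $F\below G$ if and only if $Fx\below Gx$ for all atoms $x$, or equivalently, for all points.
\item[(c)] Every family of maps $\varphi\colon\X(H)\to\Y(H)$ with $R(x,x')\subseteq S(\varphi x,\varphi x')$ is the action of a unique monotone function.
\end{itemize}
\end{lemma}

\begin{proof}
From $F(X,Y)=I(FX,Y)$ and \eqref{eq:R}, we obtain
\begin{equation}\label{eq:dictionary}
(S\circ F)(X,Y)=S(FX,Y),\qquad(G^\dag\circ S\circ F)(X,X')=S(FX,GX').
\end{equation}
By the two inequalities that define a function, $F$ is monotone exactly when $R\leq F^\dag\circ S\circ F$, and $F\below G$ exactly when $I_\X\leq G^\dag\circ S\circ F$. This proves (a) and (b) for atoms, and \eqref{eq:M} extends them to points. In (c), $\varphi$ preserves covers because $R^\circ=I$ and $S^\circ=I$. Define $FX=\varphi X$ on atoms. Then $Fx$ and $\varphi x$ have a common cover, so they are equal.
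\end{proof}

\section{Quantum cpos}\label{sec:qcpo}

\subsection{Convergence}

\begin{definition}[Quantum cpo]
A \emph{chain} in a quantum poset $\X$ is a sequence $x_1\below x_2\below\cdots$ in some $\X(H)$. It has the \emph{limit} $x\in\X(H)$, written $x_n\nearrow x$, if
\begin{equation}\label{eq:limit}
R(x,z)=\bigcap_nR(x_n,z)\qquad\text{for all points }z.
\end{equation}
We call $\X$ a \emph{quantum cpo} if every chain has a limit. A monotone function is \emph{Scott continuous} if it preserves limits. Quantum cpos and Scott continuous functions form the category $\qCPO$.
\end{definition}

By \eqref{eq:M}, it suffices to check \eqref{eq:limit} for atoms $z$. If we view points as functions, then by \eqref{eq:dictionary} the condition reads $R\circ x=\bigwedge_nR\circ x_n$. Hence these are exactly the definitions of \cite{KLM24}. Testing \eqref{eq:limit} on the identity operator shows that a limit is the supremum of its chain in $\X(H)$. In particular, limits are unique.

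\begin{lemma}\label{lem:stable}
Let $x_n\nearrow x$ in $\X(H)$ and $y_n\nearrow y$ in $\X(K)$.
\begin{itemize}
\item[(a)] For each point $z$, we have $R(x_n,z)=R(x,z)$ for all large $n$.
\item[(b)] We have $I(x_n,y_n)\subseteq I(x,y)$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
A decreasing sequence of finite-dimensional spaces is eventually constant, which gives (a). For large $n$, it follows that $R(x_n,y_n)\subseteq R(x_n,y)=R(x,y)$, and likewise that $R(y_n,x_n)\subseteq R(y,x)$. Since $I=R^\circ$, this gives (b).
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(x_n)$ be a chain. Suppose that one family $(u_i)$ is a cover of $x_n$ by points $x_n^i$ for every $n$, and also a cover of $x$ by points $x^i$. If $x_n^i\nearrow x^i$ for each $i$, then $x_n\nearrow x$.
\end{lemma}

\begin{proof}
By \eqref{eq:M}, both sides of \eqref{eq:limit} consist of the operators $a$ such that $au_i\in R(x_n^i,z)$ for all $i$ and $n$.
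\end{proof}

\subsection{Enrichment over $\CPO$}
We treat Scott continuous functions with a parameter, since these will be the points of the internal hom. Let $\X$ and $\Y$ be quantum cpos. An \emph{$H$-family} $f$ from $\X$ to $\Y$ consists of maps $\X(K)\to\Y(H\otimes K)$, one for each $K$, that satisfy $1_H\otimes R(x,x')\subseteq S(fx,fx')$ and preserve limits. By Lemma \ref{lem:monotone}, the $\CC$-families are the Scott continuous functions.

\begin{lemma}\label{lem:pointwise}
Let $f_1,f_2,\ldots$ be $H$-families such that $(f_nx)$ is a chain for every point $x$, and let $fx$ be its limit. Then $f$ is an $H$-family.
\end{lemma}

\begin{proof}
If $r\in R(x,x')$, then $1\otimes r\in S(f_nx,f_nx')\subseteq S(f_nx,fx')$ for all $n$, so $1\otimes r\in S(fx,fx')$. If $x_m\nearrow x$, then $S(fx,z)=\bigcap_{n,m}S(f_nx_m,z)=\bigcap_mS(fx_m,z)$.
\end{proof}

\begin{theorem}\label{thm:enriched}
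$\qCPO$ is enriched over $\CPO$, and suprema of chains of morphisms are pointwise limits.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:pointwise} and \ref{lem:monotone}(b), the pointwise limit of a chain in $\qCPO(\X,\Y)$ is its supremum. Precomposition preserves pointwise limits, and so does postcomposition with a Scott continuous function. Hence composition is continuous in each variable, and therefore jointly.
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:complete}
$\qCPO$ is complete. Its limiting cones remain limiting in the category of quantum posets and Scott continuous functions.
\end{theorem}

\begin{proof}
Given a small diagram of quantum cpos $(\X_\alpha,R_\alpha)$, let $P(H)$ be the limit of the sets $\X_\alpha(H)$, and put $P(p,q)=\bigcap_\alpha R_\alpha(p_\alpha,q_\alpha)$. Axioms (P1) and (P2) are inherited. For (P3), glue in each component; the results are compatible because functions preserve covers. By Proposition \ref{prop:systems}, $P$ is the point system of a quantum poset.

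The componentwise limits of a chain in $P$ are compatible, because the diagram consists of Scott continuous functions. They form a limit of the chain, because intersections commute. So $P$ is a quantum cpo, and the projections are Scott continuous functions by Lemma \ref{lem:monotone}(c). By the same lemma, a Scott continuous cone $(C_\alpha)$ from any quantum poset factors uniquely through $P$, via the Scott continuous function $w\mapsto(C_\alpha w)_\alpha$.
\end{proof}

\section{Coproducts and cocompleteness}\label{sec:colim}

A subset $\V$ of a quantum poset $\X$ is ordered by restricting $R$. Let $1_\V\in\ell^\infty(\X)$ be the corresponding central projection. The points of $\V$ are the points $x$ of $\X$ with $x(1_\V)=1$, and we say that these \emph{lie in} $\V$. For such points, the spaces $R(x,y)$ are the same in $\V$ as in $\X$. Hence, if a chain and its limit lie in $\V$, then this limit is also a limit in $\V$. We call $\V$ a \emph{sub-cpo} if every chain in $\V$ has a limit in $\X$ that lies in $\V$. In that case, $\V$ is a quantum cpo and its inclusion is Scott continuous.

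\subsection{Coproducts}
Call $\V$ \emph{upper} if $R(X,Y)=0$ whenever $X$ is an atom of $\V$ and $Y$ is not. If an upper subset is a quantum cpo, then it is a sub-cpo, since both sides of \eqref{eq:limit} vanish for atoms $z$ outside it. Moreover, if $\V$ is upper, then \eqref{eq:R} shows that $(1-y(1_\V))\,a\,x(1_\V)=0$ for all $a\in R(x,y)$. Taking $a=1$, we obtain
\begin{equation}\label{eq:upper}
x\below y\implies x(1_\V)\leq y(1_\V).
\end{equation}
The next lemma serves for both coproducts and lifts.

\begin{lemma}\label{lem:partition}
Let a quantum poset $\X$ be partitioned into sub-cpos $\X_\alpha$. Suppose that for each chain $(x_n)$ in $\X$, the family of projections $(x_n(1_{\X_\alpha}))_\alpha$ is eventually independent of $n$. Then $\X$ is a quantum cpo, and a monotone function $F$ on $\X$ is Scott continuous if its restrictions to the $\X_\alpha$ are.
\end{lemma}

\begin{proof}
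Discard finitely many terms of a given chain, so that the projections are constant. Only finitely many of them are nonzero; let $u_\alpha$ be the inclusions of their ranges. Then $(u_\alpha)$ is a cover of $x_n$ by the points $x_n^\alpha=u_\alpha^\dag x_n(\cdot)u_\alpha$, which lie in $\X_\alpha$. By \eqref{eq:M}, each sequence $(x_n^\alpha)$ is a chain. Glue the limits of these chains along the $u_\alpha$ to a point $x$. Lemma \ref{lem:transfer} gives both $x_n\nearrow x$ and $Fx_n\nearrow Fx$.
\end{proof}

\begin{proposition}\label{prop:coproducts}
The coproduct of quantum cpos $\X_\alpha$ is their disjoint union, with $R(X,Y)=0$ for atoms of different summands.
\end{proposition}

\begin{proof}
Each summand is upper. Along a chain, the projections $x_n(1_{\X_\alpha})$ increase by \eqref{eq:upper} and sum to $1$, so they are constant. Thus Lemma \ref{lem:partition} applies. Finally, by Lemma \ref{lem:monotone}(a), a monotone function on the union is just a family of monotone functions on the summands.
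\end{proof}

\subsection{Cocompleteness and the completion of quantum posets}

\begin{lemma}\label{lem:small}
Let $\Z$ be a quantum cpo, and let $\kappa$ be an infinite cardinal. Each subset $\V$ with at most $\kappa$ atoms is contained in a sub-cpo $\W$ with at most $2^\kappa$ atoms.
\end{lemma}

\begin{proof}
Call a point $x$ \emph{determined} if, for all points $z$ and operators $a$,
\[a\,T(V,x)\subseteq T(V,z)\text{ for all atoms $V$ of }\V\quad\implies\quad a\in T(x,z).\]
Atoms of $\V$ are determined, since $1\in T(V,V)$. A limit $x$ of determined points $x_n$ is determined, since $T(V,x_n)\subseteq T(V,x)$. A point $x$ with a cover $(u_i)$ by determined points $x_i$ is determined, by \eqref{eq:M} and the inclusion $u_iT(V,x_i)\subseteq T(V,x)$. In particular, an atom $X$ that occurs in a determined point $x$ is determined, because the adjoint of an isometry in $I(X,x)$ is a cover of $X$. So the determined points are those that lie in the set $\W$ of determined atoms, and $\W$ is a sub-cpo containing $\V$.

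If two determined points $x,y\in\Z(\CC^d)$ satisfy $T(V,x)=T(V,y)$ for all $V$, then $x\below y\below x$. Hence there are at most $(2^{\aleph_0})^\kappa=2^\kappa$ determined points on each $\CC^d$, and so at most $2^\kappa$ determined atoms.
\end{proof}

We recall Freyd's representability theorem \cite[Section V.6, Theorem 3]{MacLane}. Let $\Phi$ be a limit-preserving functor from a complete, locally small category to sets. Then $\Phi$ is representable if there is a set of objects $W$ such that every element of every $\Phi(Z)$ is the image of an element of some $\Phi(W)$ under a morphism $W\to Z$.

\begin{theorem}\label{thm:cocomplete}
$\qCPO$ is cocomplete, and it is reflective in the category of quantum posets and Scott continuous functions.
\end{theorem}

\begin{proof}
Fix a small diagram of quantum posets and Scott continuous functions, with at most $\kappa$ atoms in all, where $\kappa$ is infinite. For a quantum cpo $\Z$, let $\Phi(\Z)$ be the set of Scott continuous cocones $(C_\alpha)$ with vertex $\Z$. This functor preserves limits by Theorem \ref{thm:complete}. For each atom $X$, the point $C_\alpha X$ involves finitely many atoms of $\Z$. By Lemma \ref{lem:small}, the cocone therefore factors through a sub-cpo with at most $2^\kappa$ atoms. Up to isomorphism, there is only a set of quantum cpos of that size, so $\Phi$ is representable. For a diagram in $\qCPO$, this gives its colimit. For a single quantum poset, it gives its reflection.
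\end{proof}

\section{Monoidal structure on $\qCPO$}\label{sec:monoidal}

Throughout this section, $\X$, $\Y$ and $\Z$ are quantum cpos.

\subsection{Monoidal product}
A point $e$ of $\X\times\Y$ on $H$ restricts to points $x=e(-\otimes1)$ and $y=e(1\otimes-)$ on $H$ whose ranges commute. Every such pair comes from a unique $e$, since $x$ and $y$ factor through finite sums of matrix algebras. We write $e=\langle x,y\rangle$. Note that $(F\times G)\langle x,y\rangle=\langle Fx,Gy\rangle$.

Arbitrary points $x\in\X(H)$ and $y\in\Y(K)$ give a point $x\otimes y=\langle x\otimes1_K,1_H\otimes y\rangle$ on $H\otimes K$. The atoms of $\X\times\Y$ have this form. An orthonormal basis of $K$ gives a cover of $x\otimes1_K$ by copies of $x$, so $R(x\otimes1_K,x'\otimes1_{K'})=R(x,x')\otimes L(K,K')$ by \eqref{eq:M}. The same holds in the second factor. Consequently,
\begin{align}
(R\times S)(\langle x,y\rangle,\langle x',y'\rangle)&=R(x,x')\cap S(y,y'),\label{eq:pair}\\
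(R\times S)(x\otimes y,x'\otimes y')&=R(x,x')\otimes S(y,y').\label{eq:tensor}
\end{align}
Indeed, \eqref{eq:pair} holds for atoms by the identity $(A\otimes L)\cap(L\otimes B)=A\otimes B$, where $L$ denotes the full operator spaces. It extends to all points by \eqref{eq:M}, because a cover of $\langle x,y\rangle$ restricts to covers of $x$ and of $y$. Then \eqref{eq:tensor} follows from \eqref{eq:pair} by the same identity.

\begin{theorem}\label{thm:monoidal}
$\X\times\Y$ is a quantum cpo, in which limits are computed componentwise. The symmetric monoidal structure on quantum posets restricts to $\qCPO$.
\end{theorem}

\begin{proof}
Let $\langle x_n,y_n\rangle$ be a chain. By \eqref{eq:pair}, its components are chains; let $x$ and $y$ be their limits. By Lemma \ref{lem:stable}(b), there is an $n$ with $I(x_n,x_n)\subseteq I(x,x)$ and $I(y_n,y_n)\subseteq I(y,y)$. These spaces are the commutants of the ranges. Since $y_n$ commutes with $x_n$, it commutes with $x$. Since $x$ commutes with $y_n$, it commutes with $y$. Hence $\langle x,y\rangle$ exists, and it is the limit by \eqref{eq:pair}.

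It follows that $F\times G$ is Scott continuous if $F$ and $G$ are. Chains in $\mathbf 1$ are constant. The associators, unitors and symmetries are order isomorphisms, so they preserve limits.
\end{proof}

If $x_n\nearrow x$ and $y_n\nearrow y$, then $x_n\otimes1\nearrow x\otimes1$ and $1\otimes y_n\nearrow1\otimes y$ by Lemma \ref{lem:transfer}. Therefore,
\begin{equation}\label{eq:tensorlimit}
x_n\otimes y_n\nearrow x\otimes y.
\end{equation}

\subsection{Separate and joint continuity}
A \emph{bimorphism} $D$ assigns to all $x\in\X(H)$ and $y\in\Y(K)$ a point $D(x,y)\in\Z(H\otimes K)$, in such a way that
\[R(x,x')\otimes S(y,y')\subseteq T(D(x,y),D(x',y'))\]
and $D$ preserves limits in each variable separately.

\begin{proposition}\label{prop:bimorphism}
The equation $D(x,y)=F(x\otimes y)$ defines a bijection between Scott continuous functions $F\colon\X\times\Y\to\Z$ and bimorphisms $D$.
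\end{proposition}

\begin{proof}
A Scott continuous $F$ gives a bimorphism by \eqref{eq:tensor} and \eqref{eq:tensorlimit}, and this bimorphism determines $F$ on atoms. Conversely, given $D$, define $F(X\otimes Y)=D(X,Y)$. Then $F$ is monotone by Lemma \ref{lem:monotone}(a). If $(u_i)$ and $(w_j)$ are covers of $x$ and $y$ by atoms, then $(u_i\otimes w_j)$ is a common cover of $F(x\otimes y)$ and $D(x,y)$. So these points are equal.

It remains to show that $F$ is Scott continuous. Let $e_n=\langle x_n,y_n\rangle\nearrow e=\langle x,y\rangle$, and fix a point $z$ of $\Z$. The spaces $T(D(x_n,y_m),z)$ decrease in both indices, so
\[T(D(x,y),z)=\bigcap_{n,m}T(D(x_n,y_m),z)=\bigcap_nT(D(x_n,y_n),z).\]
By Lemma \ref{lem:stable} and \eqref{eq:tensorlimit}, every large $n$ therefore satisfies
\[T(F(x_n\otimes y_n),z)=T(F(x\otimes y),z)\quad\text{and}\quad I(x_n\otimes y_n,e_n)\subseteq I(x\otimes y,e).\]
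Fix such an $n$, and take a cover of $e_n$ by isometries $u_i\in I(X_i\otimes Y_i,e_n)$. Then $X_i$ occurs in $x_n$ and $Y_i$ occurs in $y_n$, so there are isometries $t_i\in I(X_i\otimes Y_i,x_n\otimes y_n)$. The operators $v_i=u_it_i^\dag$ form a cover of $e_n$ by copies of $x_n\otimes y_n$. By the choice of $n$, they also form a cover of $e$ by copies of $x\otimes y$. Now \eqref{eq:M} gives
\[T(Fe_n,z)=\{a: av_i\in T(F(x\otimes y),z)\text{ for all }i\}=T(Fe,z).\]
This holds for all large $n$, so $Fe_n\nearrow Fe$.
\end{proof}

\subsection{The internal hom}

\begin{theorem}\label{thm:closed}
There is a quantum cpo $[\X,\Y]$ whose points on $H$ are the $H$-families from $\X$ to $\Y$, and there are order isomorphisms $\qCPO(\Z\times\X,\Y)\cong\qCPO(\Z,[\X,\Y])$, natural in $\Z$. Hence $\qCPO$ is symmetric monoidal closed.
\end{theorem}

\begin{proof}
An $H$-family takes a cover $(u_i)$ to a cover $(1\otimes u_i)$, so it is determined by its values on atoms. Thus the $H$-families form a set $P(H)$. Put
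\[P(f,g)=\{a: a\otimes1\in S(fx,gx)\text{ for all points }x\}.\]
Axioms (P1) and (P2) are inherited from $\Y$. Given $f_i$ and $u_i$ as in (P3), glue the points $f_ix$ along the operators $u_i\otimes1$ to a point $fx$. For $r\in R(x,x')$, we have
\[1\otimes r=\sum_i(u_i\otimes1)(1\otimes r)(u_i^\dag\otimes1)\in S(fx,fx'),\]
and $f$ preserves limits by Lemma \ref{lem:transfer}. This proves (P3), so Proposition \ref{prop:systems} provides a quantum poset $[\X,\Y]$. A chain $(f_n)$ in $P(H)$ has a pointwise limit $f\in P(H)$ by Lemma \ref{lem:pointwise}, and $P(f,g)=\bigcap_nP(f_n,g)$ by the definition of $P$. So $[\X,\Y]$ is a quantum cpo with pointwise limits.

By Lemma \ref{lem:monotone}, a Scott continuous $G\colon\Z\to[\X,\Y]$ assigns to each $z\in\Z(H)$ an $H$-family $Gz$, in such a way that $T(z,z')\otimes1\subseteq S((Gz)x,(Gz')x)$ and $(Gz)x$ preserves limits in $z$. Since $t\otimes r=(t\otimes1)(1\otimes r)$, this says exactly that $D(z,x)=(Gz)x$ is a bimorphism. Proposition \ref{prop:bimorphism} now gives the bijection, with $F(z\otimes x)=(Gz)x$. This formula is natural in $\Z$, and it preserves and reflects the order by Lemma \ref{lem:monotone}(b).
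\end{proof}

The evaluation map is given by $\Eval(f\otimes x)=fx$. Part (1) of the Main Theorem is now proved.

\section{Inclusion of $\CPO$ into $\qCPO$}\label{sec:classical}

\subsection{Ordinary cpos as quantum cpos}
For an ordinary poset $A$, the quantum poset $\q A$ has a one-dimensional atom $\CC_s$ for each $s\in A$. Its order has the entry $L(\CC_s,\CC_t)$ if $s\below t$, and $0$ otherwise. We identify the poset $\q A(\CC)$ with $A$. By Lemma \ref{lem:monotone}, restriction to points on $\CC$ is an order isomorphism between monotone functions $\q A\to\Z$ and monotone maps $A\to\Z(\CC)$.

\begin{lemma}\label{lem:frame}
Let $A$ be a cpo, and let $(x_n)$ be a chain in $\q A(H)$. There is a point $x\in\q A(H)$ with the following property. If $G\colon\q A\to\Z$ is a monotone function into a quantum poset, and $Gs_n\nearrow G(\sup_ns_n)$ for all chains $(s_n)$ in $A$, then $Gx_n\nearrow Gx$.
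\end{lemma}

\begin{proof}
Each $x_n$ is diagonal in some orthonormal basis $e_1^n,\ldots,e_d^n$ of $H$. Viewing vectors as operators $\CC\to H$, we obtain a cover $e_i^n\in I(s_i^n,x_n)$ with $s_i^n\in A$. Passing to a subsequence does not change the intersections in \eqref{eq:limit}. By compactness, we may thus assume that the bases converge to an orthonormal basis $e_1,\ldots,e_d$, and that $\|e_i^n-e_i\|<1/2$ for all $i$ and $n$. Then $(e_i^{n+1})^\dag e_i^n\neq0$. Since $x_n\below x_{n+1}$, rule \eqref{eq:M} gives $s_i^n\below s_i^{n+1}$. Put $s_i=\sup_ns_i^n$, and glue the $s_i$ along the $e_i$ to a point $x$.

Fix $G$ and a point $z$ of $\Z$. Put $V_i=T(Gs_i,z)$ and $W=\bigcap_nT(Gx_n,z)$. For all large $n$, we have $T(Gs_i^n,z)=V_i$ and $T(Gx_n,z)=W$. For these $n$, rule \eqref{eq:M} gives
\[W=\{a: ae_i^n\in V_i\text{ for all }i\},\qquad T(Gx,z)=\{a: ae_i\in V_i\text{ for all }i\}.\]
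Letting $n\to\infty$ shows that $W\subseteq T(Gx,z)$. Both spaces have dimension $\sum_i\dim V_i$, so they are equal.
\end{proof}

\subsection{The right adjoint}

\begin{theorem}\label{thm:classical}
If $A$ is a cpo, then $\q A$ is a quantum cpo, and there are natural order isomorphisms
\[\qCPO(\q A,\Z)\cong\CPO(A,\Z(\CC)).\]
The functor $\q(-)\colon\CPO\to\qCPO$ is fully faithful, strong monoidal and left adjoint to $\qCPO(\mathbf 1,-)$.
\end{theorem}

\begin{proof}
In $A$, we have $\sup_ns_n\below t$ exactly when $s_n\below t$ for all $n$. This says that $s_n\nearrow\sup_ns_n$ in $\q A$. So Lemma \ref{lem:frame} applies to the identity function, and it shows that the point $x$ is the limit of $(x_n)$. Thus $\q A$ is a quantum cpo.

If $\Z$ is a quantum cpo, then $\Z(\CC)$ is a cpo whose suprema of chains are limits. The lemma now says that a monotone $G\colon\q A\to\Z$ is Scott continuous if its restriction $A\to\Z(\CC)$ is, and the converse is clear. This gives the displayed isomorphisms. Taking $\Z=\q B$ shows that $\q(-)$ is a fully faithful functor. Taking $A$ to be a singleton shows that $\Z(\CC)\cong\qCPO(\mathbf 1,\Z)$. Finally, matching $\CC_s\otimes\CC_t$ with $\CC_{(s,t)}$ gives order isomorphisms $\q A\times\q B\cong\q(A\times B)$. They are natural and coherent, since a function between quantum sets with one-dimensional atoms is just a map between their sets of atoms.
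\end{proof}

This proves part (2) of the Main Theorem.

\section{The lift monad}\label{sec:lift}

\subsection{Lifts and pointed quantum cpos}
A quantum cpo $\Z$ is \emph{pointed} if it has a one-dimensional atom $\bot$ such that $T(\bot,Z)=L(\bot,Z)$ for all atoms $Z$. This atom is unique, since $T\wedge T^\dag=I_\Z$. We also write $\bot$ for the unique point on any $H$ that lies in this atom. By \eqref{eq:M}, every space $T(\bot,z)$ consists of all operators, so $\bot$ is the least element of $\Z(H)$. A Scott continuous function is \emph{strict} if it preserves $\bot$. Pointed quantum cpos and strict functions form the category $\qCPO_{\perp!}$.

The \emph{lift} $\X_\perp$ of a quantum cpo $\X$ has one new one-dimensional atom $\bot$. The order is extended by $R(\bot,X)=L(\bot,X)$ for all $X$, and $R(X,\bot)=0$ for $X\neq\bot$.

\begin{proposition}\label{prop:lift}
The pointed quantum cpos are exactly the lifts of quantum cpos. The inclusion $\eta\colon\X\to\X_\perp$ is Scott continuous, and for pointed $\Z$, restriction along $\eta$ is an order isomorphism $\qCPO_{\perp!}(\X_\perp,\Z)\cong\qCPO(\X,\Z)$.
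\end{proposition}

\begin{proof}
In $\X_\perp$, the subset $\X$ is upper, and chains that lie in the atom $\bot$ are constant. So both parts are sub-cpos. Along a chain, the projections $x_n(1_\X)$ increase by \eqref{eq:upper}, so they are eventually constant. By Lemma \ref{lem:partition}, $\X_\perp$ is a quantum cpo. A Scott continuous $F\colon\X\to\Z$ has exactly one extension that preserves $\bot$. This extension is monotone by Lemma \ref{lem:monotone}(a) and Scott continuous by Lemma \ref{lem:partition}. The resulting bijection is an order isomorphism by Lemma \ref{lem:monotone}(b).

Conversely, let $\Z$ be pointed, and let $\X$ consist of its atoms $X\neq\bot$. For these atoms, $T(X,\bot)=T(X,\bot)\cap T(\bot,X)^\dag=0$. So a point $x$ lies in $\X$ exactly when $T(x,\bot)=0$, and this condition passes to limits. Hence $\X$ is a quantum cpo, and $\Z=\X_\perp$.
\end{proof}

Thus lifting is left adjoint to the inclusion $\qCPO_{\perp!}\to\qCPO$. The induced monad is the \emph{lift monad}. Its unit is $\eta$, and its multiplication $\mu$ merges the two added atoms. Its Kleisli category has the homsets $\Kl(\X,\Y)=\qCPO(\X,\Y_\perp)$.

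\begin{theorem}\label{thm:Kl}
$\Kl$ is equivalent to $\qCPO_{\perp!}$ and to the Eilenberg--Moore category of the lift monad. It is $\CPO$-enriched, complete and cocomplete.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:lift}, the comparison functor $\Kl\to\qCPO_{\perp!}$ is an equivalence that acts by order isomorphisms on homsets. Pointwise limits of strict functions are strict, so both categories are $\CPO$-enriched by Theorem \ref{thm:enriched}.

Let $B\colon\X_\perp\to\X$ be an Eilenberg--Moore algebra. It is monotone and fixes each atom $X$ of $\X$, so $R(B\bot,X)=L(\bot,X)$. Hence $\X$ is pointed, and $B$ is the strict extension of the identity. The equation for a morphism of algebras holds automatically on the atoms of $\X$, and on the added atom it expresses strictness. So the Eilenberg--Moore category is isomorphic to $\qCPO_{\perp!}$.

As the category of algebras of a monad on a complete category, $\qCPO_{\perp!}$ is complete. The atom $\bot$ is always determined in the sense of Lemma \ref{lem:small}, so it belongs to the sub-cpo $\W$ constructed there. Hence the proof of Theorem \ref{thm:cocomplete} applies to strict cocones and yields colimits.
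\end{proof}

\subsection{Monoidal closure}

\begin{theorem}\label{thm:Klclosed}
The lift monad is symmetric monoidal. The category $\Kl$ is symmetric monoidal closed, and the canonical functor $\qCPO\to\Kl$ is strict monoidal.
\end{theorem}

\begin{proof}
If $\Z$ is pointed, then so is $[\Y,\Z]$. Indeed, in the notation of Theorem \ref{thm:closed}, the constant $\CC$-family $c\colon y\mapsto\bot$ satisfies $P(c,g)=L(\CC,H)$ for every $H$-family $g$. Hence a Scott continuous function $\X\times\Y\to\Z$ can be curried, extended strictly, and uncurried. The result is a Scott continuous extension to $\X_\perp\times\Y$ with the value $\bot$ on the atoms $\bot\otimes Y$. Applying this to $\eta$, in each variable in turn, we obtain a Scott continuous function
\[\delta\colon\X_\perp\times\Y_\perp\to(\X\times\Y)_\perp\]
that fixes the atoms of $\X\times\Y$ and has the value $\bot$ on all other atoms.

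We must check that $\delta$ is natural and compatible with $\eta$, $\mu$, the associators, the unitors and the symmetries. Each of these equations can be tested on the atoms of its domain. If some tensor factor of the atom is an added $\bot$, then both sides give $\bot$. On the other atoms, $\eta$, $\mu$ and $\delta$ act as the identity and $F_\perp$ acts as $F$, so both sides again agree. Thus the monad is symmetric monoidal. As for any such monad \cite[Proposition 1.2.2]{Seal}, the formulas $\X\odot\Y=\X\times\Y$ and $F\odot G=\delta\circ(F\times G)$ make $\Kl$ symmetric monoidal and the canonical functor strict monoidal.

By Proposition \ref{prop:lift}, we have $[\X,\Y_\perp]=\W_\perp$ for some quantum cpo $\W$. Put $E=\Eval\circ(\eta\times I_\X)\colon\W\times\X\to\Y_\perp$. Then
\[\mu\circ E_\perp\circ\delta\circ(I_{\W_\perp}\times\eta)=\Eval,\]
since both sides agree with $E$ on the atoms of $\W\times\X$ and give $\bot$ on the others. So for $G\in\Kl(\Z,\W)$, the Kleisli composite of $G\odot\mathrm{id}_\X$ with $E$ is $\Eval\circ(G\times I_\X)$. By Theorem \ref{thm:closed}, this defines an order isomorphism $\Kl(\Z,\W)\to\Kl(\Z\odot\X,\Y)$. Hence $\W$ is an internal hom in $\Kl$.
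\end{proof}

\subsection{Algebraic compactness}
A morphism $e$ of a $\CPO$-category is an \emph{embedding}, with \emph{projection} $p$, if $p\circ e=\mathrm{id}$ and $e\circ p\below\mathrm{id}$. An \emph{ep-zero} is a zero object $0$ such that every morphism $0\to X$ is an embedding. The category is \emph{$\CPO$-algebraically compact} if every $\CPO$-enriched endofunctor has an initial algebra whose inverse is a final coalgebra. By Fiore's criterion \cite[Corollary 7.2.4]{Fiore}, this holds whenever the category has an ep-zero and colimits of $\omega$-chains of embeddings.

\begin{theorem}\label{thm:compact}
$\Kl$ has an ep-zero and is $\CPO$-algebraically compact.
\end{theorem}

\begin{proof}
The empty quantum cpo is initial in $\Kl$, and it is terminal because $\emptyset_\perp\cong\mathbf 1$. The composite $\X\to\emptyset\to\X$ has the constant value $\bot$, so it is below the identity. The required colimits exist by Theorem \ref{thm:Kl}.
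\end{proof}

This completes part (3) of the Main Theorem.

\subsection{The model of ECLNL and LNL-FPC}
A \emph{linear/nonlinear model} over $\CPO$ is a symmetric monoidal closed category $(\mathbf L,\otimes,I)$ with a strong symmetric monoidal left adjoint $\CPO\to\mathbf L$. Let $!$ be the induced comonad on $\mathbf L$, and assume that $\mathbf L$ has finite coproducts. Lindenhovius, Mislove and Zamdzhiev proved the following two criteria, which we state for this case only.
\begin{itemize}
\item[(i)] Suppose that the category of circuits has a strong symmetric monoidal functor to $\mathbf L$, and that each functor $X\otimes{!}(-)$ has an initial algebra whose inverse is a final coalgebra. Then the model is sound for the circuit description language ECLNL with recursion; see \cite{LMZ18} and \cite[Theorems 2 and 7]{LMZ23}.
\item[(ii)] Suppose that the monoidal closed structure, the finite coproducts and the adjunction are $\CPO$-enriched, and that $\mathbf L$ has an ep-zero and colimits of $\omega$-chains of embeddings. Then the model is a \emph{$\CPO$-LNL model}, and it is sound for LNL-FPC, the linear/nonlinear fixpoint calculus. Suppose also that $\mathrm{id}_I\neq\bot$, and that $\otimes$ \emph{reflects the order}: for morphisms $f,f'\colon I\to X$ and $g,g'\colon I\to Y$ different from $\bot$, the inequality $f\otimes g\below f'\otimes g'$ implies $f\below f'$ and $g\below g'$. Then the model is \emph{computationally adequate}: a program of nonlinear type terminates exactly when its denotation is not $\bot$ \cite[Definitions 5.13 and 7.1, Theorem 7.10]{LMZ21}.
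\end{itemize}
The conditions that \cite{LMZ21} places on the nonlinear category hold for $\CPO$, since it is cocomplete and cartesian closed. As in \cite{KLM24}, circuits are functions between quantum sets with finitely many atoms, that is, unital $*$-homomorphisms between finite-dimensional C*-algebras, read in the opposite direction.

\begin{theorem}
The composite $\CPO\to\qCPO\to\Kl$ defines a linear/nonlinear model that is sound for ECLNL with recursion, and that is a computationally adequate $\CPO$-LNL model.
\end{theorem}

\begin{proof}
Both functors are strong symmetric monoidal left adjoints, and $\Kl$ is symmetric monoidal closed and cocomplete. The coproducts of $\Kl$ are those of Proposition \ref{prop:coproducts}, because left adjoints preserve coproducts.

This structure is $\CPO$-enriched. The product $\odot$ preserves suprema of chains of morphisms by \eqref{eq:tensorlimit} and Theorem \ref{thm:enriched}. The bijections of homsets that define the coproducts, the adjunction and the internal hom are order isomorphisms, by Lemma \ref{lem:monotone}(b), Theorem \ref{thm:classical} and the proof of Theorem \ref{thm:Klclosed}, respectively. In particular, each $\X\odot{!}(-)$ is a $\CPO$-enriched functor, so Theorem \ref{thm:compact} applies to it.

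If a quantum set $\X$ is ordered by $I_\X$, then $x\below y$ implies $x=y$. So $\X$ is a quantum cpo, and every function on it is Scott continuous. This gives a strong symmetric monoidal functor from circuits to $\qCPO$, and hence to $\Kl$. Criterion (i) now applies.

For (ii), it remains to check the last two conditions. The morphisms $\mathbf 1\to\X$ in $\Kl$ other than $\bot$ are the elements of $\X(\CC)$. The identity of $\mathbf 1$ is one of them, and on such morphisms $\odot$ is the product $x\otimes y$ of points. If $x\otimes y\below x'\otimes y'$, then $R(x,x')\otimes S(y,y')\neq0$ by \eqref{eq:tensor}. Both factors are then nonzero subspaces of $\CC$, so $x\below x'$ and $y\below y'$.
\end{proof}

This proves part (4), and with it the Main Theorem.

\section{Conclusion}
A quantum cpo can be handled through its finite-dimensional representations much as an ordinary cpo is handled through its elements. Limits of diagrams consist of compatible points, internal homs consist of families of functions, and suprema are computed pointwise. Noncommutativity calls for a separate argument in two places: the monoidal product, where we used Lemma \ref{lem:stable}, and the embedding of ordinary cpos, where we used Lemma \ref{lem:frame}.

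Both lemmas rest on the finite dimension of the atoms, so the method does not extend as it stands to orders on arbitrary von Neumann algebras. It also leaves open the problem, raised in \cite{KLM24}, of constructing a probabilistic power domain on $\qCPO$.

\begin{thebibliography}{99}

\bibitem{AJ} S. Abramsky and A. Jung, \emph{Domain theory}, Handbook of Logic in Computer Science, vol.~3, Oxford University Press, 1994, 1--168.

\bibitem{Fiore} M. P. Fiore, \emph{Axiomatic domain theory in categories of partial maps}, Ph.D. thesis, University of Edinburgh, 1994.

\bibitem{Kornell} A. Kornell, \emph{Quantum sets}, J. Math. Phys. \textbf{61} (2020), 102202.

\bibitem{KLM21} A. Kornell, B. Lindenhovius and M. Mislove, \emph{Quantum CPOs}, Proceedings of QPL 2020, arXiv:2109.02196.

\bibitem{KLM22} A. Kornell, B. Lindenhovius and M. Mislove, \emph{A category of quantum posets}, Indag. Math. \textbf{33} (2022), 1137--1171.

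\bibitem{KLM24} A. Kornell, B. Lindenhovius and M. Mislove, \emph{Categories of quantum cpos}, arXiv:2406.01816.

\bibitem{LMZ18} B. Lindenhovius, M. Mislove and V. Zamdzhiev, \emph{Enriching a linear/non-linear lambda calculus: a programming language for string diagrams}, Proceedings of LICS 2018, arXiv:1804.09822.

\bibitem{LMZ21} B. Lindenhovius, M. Mislove and V. Zamdzhiev, \emph{LNL-FPC: the linear/non-linear fixpoint calculus}, Log. Methods Comput. Sci. \textbf{17} (2021), no.~2, 9:1--9:61.

\bibitem{LMZ23} B. Lindenhovius, M. Mislove and V. Zamdzhiev, \emph{Semantics for a lambda calculus for string diagrams}, Samson Abramsky on Logic and Structure in Computer Science and Beyond, Springer, 2023.

\bibitem{MacLane} S. Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem{MRV} B. Musto, D. Reutter and D. Verdon, \emph{A compositional approach to quantum functions}, J. Math. Phys. \textbf{59} (2018), arXiv:1711.07945.

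\bibitem{Seal} G. J. Seal, \emph{Tensors, monads and actions}, Theory Appl. Categ. \textbf{28} (2013), 403--434.

\bibitem{Weaver} N. Weaver, \emph{Quantum relations}, Mem. Amer. Math. Soc. \textbf{215} (2012).

\end{thebibliography}
\end{document}
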